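\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf A Short Proof of the Derivative Formula for Hyperdissipative Stochastic Navier-Stokes/Burgers Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bismut type formula of Wang and Xu for hyperdissipative stochastic Navier-Stokes/Burgers equations is reproved under its original assumptions. The exponential moment estimate and the differentiation of the Girsanov density in the original proof are replaced by the inequality $\e^r\ge 1+r$, used once for a test function $f$ and once for $1-f$. No integrability is needed beyond that contained in the definition of a solution. The argument also gives an explicit quadratic remainder, so the transition probability is Fr\'echet differentiable in total variation along the admissible directions.
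\end{abstract}

\noindent AMS subject Classification: 60H15, 60H07.\\
Keywords: Bismut formula, coupling, Girsanov theorem, stochastic Navier-Stokes equation.

\section{Introduction}

Consider, on the torus $\T^d=\R^d/2\pi\mathbb Z^d$, the equation
$$\dd X_t=Q\,\dd W_t-\big\{\lambda_0(-\Delta)^{1+\delta}X_t+\mathbf P(X_t\cdot\nabla)X_t\big\}\dd t,$$
which is a hyperdissipative stochastic Navier-Stokes equation if $d\ge2$ and a Burgers equation if $d=1$ (see Section 2 for the notation). Wang and Xu \cite{WX} proved that its Markov semigroup satisfies a derivative formula of the kind introduced in \cite{B,EL}, and deduced gradient estimates and Harnack inequalities. Our aim is a simpler proof of this formula. We keep the abstract setting of \cite{WX}.

Let $H$ be a separable real Hilbert space, and let $L$ be a self-adjoint operator on $H$ whose spectrum has infimum $\lambda_0>0$. For $\theta\in(0,1]$ put $V_\theta=\mathscr D(L^{\theta/2})$ and $\|v\|_{V_\theta}=\|L^{\theta/2}v\|_H$. Write $V=V_1$, so that $V\subset H\subset V^*$ and
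\begin{equation}\label{emb}
\|v\|_H^2\le\lambda_0^{-1}\|v\|_V^2,\qquad \|v\|_{V_\theta}^2\le\lambda_0^{\theta-1}\|v\|_V^2 .
\end{equation}
Let $Q$ be an injective Hilbert-Schmidt operator on $H$. Set $\|v\|_Q=\|Q^{-1}v\|_H$ for $v\in Q(H)$ and $\|v\|_Q=\infty$ otherwise. For a bilinear map $B:V\times V\to H$, write $B(v)=B(v,v)$ and $\tilde B(u,v)=B(u,v)+B(v,u)$. The assumptions, with constants $\theta\in(0,1]$ and $K_1,K_2,C>0$, are:

\medskip
\noindent{\bf (A0)} $\|v\|_Q^2\le K_1\|v\|_{V_\theta}^2$ for $v\in V_\theta$;

\noindent{\bf (A1)} $\la v,B(v)\ra=0$ for $v\in V$;

\noindent{\bf (A2)} $\|B(u,v)\|_H^2\le C\|u\|_H^2\|v\|_V^2$ for $u,v\in V$;

\noindent{\bf (A3)} $\|B(u,v)\|_Q^2\le K_2\|u\|_{V_\theta}^2\|v\|_{V_\theta}^2$ for $u,v\in V$.

\medskip
Let $W$ be a cylindrical Brownian motion on $H$, defined on a filtered probability space satisfying the usual conditions. A solution of
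\begin{equation}\label{E}
\dd X_s=Q\,\dd W_s-\{LX_s+B(X_s)\}\dd s,\qquad X_0=x\in H,
\end{equation}
is a continuous adapted $H$-valued process which satisfies
\begin{equation}\label{fin}
\E\int_0^t\|X_s\|_V^2\,\dd s<\infty,\qquad t>0,
\end{equation}
and for which \eqref{E} holds in integral form in $V^*$. By \cite{LR} there is exactly one solution $X^x$ (see the Appendix). For $f$ in the space $\mathscr B_b(H)$ of bounded Borel functions, define
$$P_tf(x)=\E f(X_t^x),\qquad D_hP_tf(x)=\lim_{\eps\to0}\frac{P_tf(x+\eps h)-P_tf(x)}{\eps}.$$

\begin{thm}[{\cite[Theorem 1.1]{WX}}]\label{T1}
Assume {\bf (A0)}--{\bf (A3)}. For all $t>0$, $x\in H$, $h\in V_\theta$ and $f\in\mathscr B_b(H)$, the derivative $D_hP_tf(x)$ exists, and
\begin{equation}\label{BF}
D_hP_tf(x)=\E\bigg\{f(X_t^x)\int_0^t\Big\la Q^{-1}\Big(\frac1t\e^{-sL}h-\frac{t-s}t\tilde B(X_s^x,\e^{-sL}h)\Big),\dd W_s\Big\ra\bigg\}.
\end{equation}
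\end{thm}

The proof in \cite{WX} uses coupling by change of measure, a method going back to \cite{ATW}. A solution starting at $x+\eps h$ is steered to $X_t^x$, and the steering drift is removed by a Girsanov density $R_\eps$. The analytic work is then to bound an exponential moment of $\int_0^t\|X_s^x\|_V^2\dd s$, to deduce Novikov's condition for small $\eps$, and to pass to the limit in $(R_\eps-1)/\eps$ by dominated convergence. In the general form of the method \cite[Section 2.1]{W}, the $L^1$-convergence of this quotient is a hypothesis to be checked for each model. For other equations, such formulae have also been derived by Malliavin calculus, see e.g.\ \cite{BWY}.

We use the steering path of \cite{WX}, but none of these three steps. For a nonnegative test function, the tangent line bound $R_\eps\ge1+\log R_\eps$ gives the first order expansion as an inequality. This inequality involves only a stochastic integral and its quadratic variation, so it survives localization under \eqref{fin} alone. Replacing $f$ by $1-f$ gives the opposite inequality. This is the content of Lemma \ref{L}. We do not know an earlier statement of that lemma, but its ingredients are familiar. The localization is the one used to bound the entropy of a drifted Brownian motion, see \cite[Proposition 1]{Le} and \cite[Theorem A.2]{BKS}. Turning a one-sided bound into a two-sided one by conservation of mass is the idea behind Scheff\'e's lemma.

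The same proof controls the error in the expansion. Let
$$\Lambda_t(x)=\frac{2K_1}t+\frac{4K_2}{\lambda_0^{1-\theta}}\big(\|x\|_H^2+t\|Q\|_{HS}^2\big).$$

\begin{cor}\label{C}
Assume {\bf (A0)}--{\bf (A3)}, and let $t>0$, $x\in H$, $h\in V_\theta$.
\begin{enumerate}
\item[$(1)$] For $f\in\mathscr B_b(H)$, $\ |D_hP_tf(x)|^2\le\Lambda_t(x)\|h\|_{V_\theta}^2P_tf^2(x)$.
\item[$(2)$] For Borel $f:H\to[0,1]$,
$$|P_tf(x+h)-P_tf(x)-D_hP_tf(x)|\le\big(\Lambda_t(x)+\sqrt{tK_2}\big)\|h\|_{V_\theta}^2+tK_2\|h\|_{V_\theta}^4 .$$
Hence the law of $X_t^{x+h}$, as a function of $h\in V_\theta$, is Fr\'echet differentiable in total variation. In particular, $P_t$ is $V_\theta$-strong Feller.
\end{enumerate}
\end{cor}

Part (1) is the bound obtained in the proof of \cite[Corollary 1.2(1)]{WX}. The entropy and Harnack inequalities of \cite{WX} use exponential moments a second time, and we do not revisit them.

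Section 2 recalls the motivating example and is not needed later. Section 3 contains the proofs, and the Appendix deals with the well-posedness of \eqref{E}.

\section{The hyperdissipative Navier-Stokes/Burgers example}

Let $H$ consist of the mean zero fields in $L^2(\T^d;\R^d)$, required to be divergence free when $d\ge2$, and let $\mathbf P$ be the orthogonal projection onto $H$. On $H$ take
$$L=\lambda_0(-\Delta)^{1+\delta},\qquad Q=(-\Delta)^{-\sigma},\qquad B(u,v)=\mathbf P(u\cdot\nabla)v .$$
The following is \cite[Theorem 2.1]{WX}, where explicit constants are also given.

\begin{thm}
If $\delta>\frac d2$, $\frac d4<\sigma\le\frac\delta2$ and $\frac{2\sigma+1}{\delta+1}\le\theta\le1$, then $Q$ is Hilbert-Schmidt and {\bf (A0)}--{\bf (A3)} hold. So Theorem \ref{T1} and Corollary \ref{C} apply.
\end{thm}

\begin{proof}
Since $4\sigma>d$, $Q$ is Hilbert-Schmidt. On $H$, the norms $\|\cdot\|_Q$ and $\|\cdot\|_{V_\theta}$ are equivalent to the Sobolev norms of orders $2\sigma$ and $(\delta+1)\theta\ge2\sigma+1$, which gives {\bf (A0)}. Integration by parts gives {\bf (A1)}. As $\delta>d/2$, we have $\|\nabla v\|_\infty\le c\|v\|_V$, whence {\bf (A2)}. Finally, $H^{2\sigma}(\T^d)$ is an algebra because $2\sigma>d/2$, so $\|B(u,v)\|_Q\le c\|u\|_{H^{2\sigma}}\|v\|_{H^{2\sigma+1}}$, whence {\bf (A3)}.
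\end{proof}

\section{Proofs of Theorem \ref{T1} and Corollary \ref{C}}

Fix $t>0$. We begin with a lemma that concerns only the noise.

\begin{lem}\label{L}
Let $u$ be a progressively measurable $H$-valued process, and set
$$I=\int_0^t\|u_s\|_H^2\dd s,\qquad N=\int_0^t\la u_s,\dd W_s\ra,\qquad \xi^u_s=QW_s-\int_0^sQu_r\,\dd r .$$
If $\E I<\infty$, then for every Borel function $F:C([0,t];H)\to[0,1]$,
$$\big|\E F(QW)-\E\{(1+N)F(\xi^u)\}\big|\le\tfrac12\E I .$$
\end{lem}

\begin{proof}
Suppose first that $I$ is bounded. By Girsanov's theorem \cite[Section 10.2]{DZ}, $\e^{N-I/2}\,\mathbb P$ is a probability measure under which $\xi^u$ has the law that $QW$ has under $\mathbb P$. Since $\e^r\ge1+r$ and $0\le F\le1$,
\begin{equation}\label{one}
\E F(QW)=\E\{\e^{N-I/2}F(\xi^u)\}\ge\E\{(1+N)F(\xi^u)\}-\tfrac12\E I .
\end{equation}
For general $u$, apply this to $u^n=u1_{[0,\tau_n]}$, where $\tau_n=t\wedge\inf\{s:\int_0^s\|u_r\|_H^2\dd r\ge n\}$. We have $\xi^{u^n}=\xi^u$ as soon as $n>I$, and the corresponding $N_n$ and $I_n$ converge to $N$ in $L^2$ and to $I$ in $L^1$. So the inequality between the outer terms of \eqref{one} holds for $u$. Applying it to $1-F$ and using $\E N=0$, we get the opposite bound.
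\end{proof}

Because the noise is additive, the solution is a function of the forcing path. Precisely, let $\mathscr S=C([0,t];H)\cap L^2([0,t];V)$. By Theorem \ref{TA}(2) there is a Borel map $\Phi:C([0,t];H)\to H$ such that
\begin{equation}\label{Phi}
y\in\mathscr S,\quad y_\cdot=\gamma_\cdot-\int_0^\cdot\{Ly_r+B(y_r)\}\dd r\quad\Longrightarrow\quad y_t=\Phi(\gamma).
\end{equation}
This plays the role of the uniqueness in law that is implicit in the change of measure in \cite{WX}.

\begin{proof}[Proof of Theorem \ref{T1}]
By linearity we may assume $0\le f\le1$. Write $X=X^x$ and
$$z_s=\frac{t-s}t\e^{-sL}h,\qquad a_s=Q^{-1}\Big(\frac1t\e^{-sL}h-\tilde B(X_s,z_s)\Big),\qquad b_s=Q^{-1}B(z_s).$$
The processes $a,b$ are defined $\dd s\otimes\mathbb P$-a.e., and the stochastic integral in \eqref{BF} is $M:=\int_0^t\la a_s,\dd W_s\ra$. Since $\e^{-sL}$ is a contraction on $V_\theta$, {\bf (A0)} and {\bf (A3)} give
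\begin{equation}\label{ab}
\|a_s\|_H^2\le\Big(\frac{2K_1}{t^2}+8K_2\|X_s\|_{V_\theta}^2\Big)\|h\|_{V_\theta}^2,\qquad \|b_s\|_H^2\le K_2\|h\|_{V_\theta}^4 .
\end{equation}
By \eqref{emb} and \eqref{fin}, both $a$ and $b$ belong to $L^2([0,t]\times\Omega;H)$.

For $\eps\in\R$, let $Y=X+\eps z$ and $u=\eps a-\eps^2b$. The paths of $Y$ lie in $\mathscr S$, because $\int_0^t\|\e^{-sL}h\|_V^2\dd s\le\frac12\|h\|_H^2$. From $\dot z_s=-Lz_s-\frac1t\e^{-sL}h$ and $B(Y)=B(X)+\eps\tilde B(X,z)+\eps^2B(z)$ we obtain
$$\dd Y_s=Q(\dd W_s-u_s\dd s)-\{LY_s+B(Y_s)\}\dd s,\qquad Y_0=x+\eps h,\quad Y_t=X_t .$$
Hence, by \eqref{Phi}, the function $F(\gamma)=f(\Phi(x+\eps h+\gamma))$ satisfies
$$F(QW)=f(X_t^{x+\eps h}),\qquad F(\xi^u)=f(Y_t)=f(X_t)\qquad\text{a.s.}$$
Lemma \ref{L}, with $N=\eps M-\eps^2\int_0^t\la b_s,\dd W_s\ra$, now yields
\begin{equation}\label{rem}
\begin{split}
&\big|P_tf(x+\eps h)-P_tf(x)-\eps\,\E\{f(X_t)M\}\big|\\
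&\qquad\le\eps^2\bigg\{\E\Big|\int_0^t\la b_s,\dd W_s\ra\Big|+\frac12\E\int_0^t\|a_s-\eps b_s\|_H^2\dd s\bigg\}.
\end{split}
\end{equation}
The right-hand side is $O(\eps^2)$ as $\eps\to0$, which proves \eqref{BF}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Apply It\^o's formula for $\|X_s\|_H^2$ \cite[Theorem 4.2.5]{PR} up to the time when $\|X_s\|_H$ reaches $n$, and let $n\to\infty$. By {\bf (A1)},
$$2\,\E\int_0^t\|X_s\|_V^2\dd s\le\|x\|_H^2+t\|Q\|_{HS}^2 .$$
Together with \eqref{emb} and \eqref{ab}, this gives
$$\E M^2=\E\int_0^t\|a_s\|_H^2\dd s\le\Lambda_t(x)\|h\|_{V_\theta}^2,\qquad\int_0^t\|b_s\|_H^2\dd s\le tK_2\|h\|_{V_\theta}^4 .$$
Now (1) follows from \eqref{BF} and the Cauchy-Schwarz inequality. The bound in (2) follows from \eqref{rem} with $\eps=1$, the It\^o isometry and $\frac12\|a_s-b_s\|_H^2\le\|a_s\|_H^2+\|b_s\|_H^2$. This bound is uniform in $f$, and $h\mapsto M$ is a bounded linear map from $V_\theta$ to $L^2(\mathbb P)$, so the remaining assertions hold.
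\end{proof}

\section{Appendix}

Here we derive the two well-posedness facts used above. Both come from the usual local monotonicity estimate.

\begin{thm}\label{TA}
Assume {\bf (A1)} and {\bf (A2)}.
\begin{enumerate}
\item[$(1)$] For each $x\in H$, equation \eqref{E} has a unique solution.
\item[$(2)$] For each $t>0$, there is a Borel map $\Phi:C([0,t];H)\to H$ satisfying \eqref{Phi}.
\end{enumerate}
\end{thm}

\begin{proof}
Let $G(v)=Lv+B(v)$ and $\kappa=\sqrt{C/\lambda_0}$. By {\bf (A2)} and \eqref{emb}, $\|B(u,v)\|_H\le\kappa\|u\|_V\|v\|_V$. Thus $G:V\to V^*$ is continuous, and {\bf (A1)}, {\bf (A2)} give
\begin{equation}\label{G1}
\la G(v),v\ra=\|v\|_V^2,\qquad\|G(v)\|_{V^*}\le(1+\kappa\|v\|_H)\|v\|_V .
\end{equation}
Since $B(v+w)-B(v)=\tilde B(v,w)+B(w)$ and $\la B(w),w\ra=0$, we also have
\begin{equation}\label{G2}
\begin{split}
-\la G(v+w)-G(v),w\ra&\le-\|w\|_V^2+2\kappa\|v\|_V\|w\|_V\|w\|_H\\
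&\le\kappa^2\|v\|_V^2\|w\|_H^2 .
\end{split}
\end{equation}

(1) The theorem of Liu and R\"ockner \cite[Theorem 1.1]{LR}, with $\alpha=\beta=2$ and $\rho(v)=2\kappa^2\|v\|_V^2$, shows that $\dd X_s=Q\,\dd W_s-G(X_s)\dd s$ has a unique solution, in the sense of Section 1, whenever $Q$ is Hilbert-Schmidt and $G:V\to V^*$ is a continuous map satisfying \eqref{G1} and \eqref{G2}.

(2) The map
$$\Psi:\mathscr S\to C([0,t];V^*),\qquad\Psi(y)_s=y_s+\int_0^sG(y_r)\dd r,$$
between separable Banach spaces is continuous, since $L:V\to V^*$ and $B:V\times V\to H$ are bounded. It is also injective. Indeed, if $\Psi(y+w)=\Psi(y)$, then $w_0=0$, and $\dot w=G(y)-G(y+w)$ lies in $L^2([0,t];V^*)$ by \eqref{G1}. The chain rule \cite[Chapter III, Lemma 1.2]{T} and \eqref{G2} give
$$\frac{\dd}{\dd s}\|w_s\|_H^2=2\la\dot w_s,w_s\ra\le2\kappa^2\|y_s\|_V^2\|w_s\|_H^2,$$
so $w=0$ by Gronwall's lemma. A continuous injection between Polish spaces maps Borel sets to Borel sets \cite[Theorem 15.1]{K}. Hence we may take $\Phi(\gamma)=(\Psi^{-1}\gamma)_t$ for $\gamma\in\Psi(\mathscr S)$, and $\Phi(\gamma)=0$ otherwise.
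\end{proof}

\end{document}
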